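\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Zariski's Conjecture after a spherical blowing-up]
{On Zariski's Multiplicity Conjecture after a spherical blowing-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zariski's Multiplicity Conjecture, Bi-Lipschitz homeomorphism, Spherical blowing-up, Polar multiplicities, Euler characteristic}
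\subjclass[2010]{14B05, 32S50, 32S55}

\begin{abstract}
We prove Zariski's Multiplicity Conjecture for isolated singularities, in every dimension, for homeomorphisms that become $C^2$ diffeomorphisms after the spherical blowing-up of the origin. The proof covers a larger class of bi-Lipschitz homeomorphisms, and nothing is assumed about the tangent cones. Although such a homeomorphism $h$ is only required to carry $V(f)$ onto $V(g)$, we show that $|g\circ h|$ is comparable to $|f|$. The result extends to irreducible germs with singular locus of any dimension, if the multiplicity exceeds twice the gradient order of the nearby singularities. Under the same inequality, the degree of an irreducible homogeneous hypersurface is invariant under arbitrary ambient homeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

In 1971 Zariski \cite{Z71} asked whether the embedded topology of a complex hypersurface determines its multiplicity.

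\begin{conjecture}[Zariski's Multiplicity Conjecture]\label{conj:top}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs. If a homeomorphism $h$ of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, then $m(V(f),0)=m(V(g),0)$.
\end{conjecture}

This holds for plane curves \cite{Z32} and in families of isolated singularities \cite{BP}. Two recent preprints of OpenAI present counterexamples with isolated singularities, of multiplicities $2$ and $3$ in high dimension \cite{O1} and $4$ and $5$ in $\C^4$ \cite{O2}. It remains to find out how regular $h$ has to be.

Ephraim \cite{E} and Trotman showed that it is enough for $h$ to be a $C^1$ diffeomorphism. Gau and Lipman \cite{GL} only need $h$ and $h^{-1}$ to be differentiable at $0$. In these results the tangent map of $h$ is linear. For bi-Lipschitz $h$, the conclusion holds if the Lipschitz constants are close to $1$ (Comte \cite{C}), or if $|g\circ h|$ is assumed comparable to $|f|$ (Risler and Trotman \cite{RT}; Comte, Milman and Trotman \cite{CMT}). In their solution of the Fukui-Kurdyka-Paunescu Conjecture, Fernandes, Jelonek and Sampaio \cite{FJS} proved that subanalytic arc-analytic bi-Lipschitz homeomorphisms preserve the multiplicity mod $2$, for real and for complex analytic sets. The main problem left is the following.

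\begin{conjecture}[Metric version]\label{conj:metric}
Conjecture \ref{conj:top} holds when $h$ is bi-Lipschitz.
\end{conjecture}

Fernandes and Sampaio \cite{FS} reduced Conjecture \ref{conj:metric} to homogeneous polynomials and proved it for $n\le 3$. Sampaio \cite{S26} recently proved it when each component of the tangent cone has singular locus of dimension at most $2$, hence for $n\le4$. For this approach an isolated singularity is no easier than any other, because every homogeneous polynomial is the initial form of an isolated singularity. In higher codimension the statement fails: Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} found cones of different degrees with diffeomorphic links. The resulting homeomorphism is as regular as possible after the spherical blowing-up of the origin.

We show that this cannot happen for isolated hypersurface singularities: \emph{in every dimension, an ambient homeomorphism that lifts to a $C^2$ diffeomorphism of the spherical blowing-up preserves their multiplicity} (see Theorem \ref{main}). The theorem holds for a larger class of bi-Lipschitz homeomorphisms, which we call tame, and it also gives that $|g\circ h|$ is comparable to $|f|$. It applies, for instance, to homeomorphisms induced by real analytic automorphisms of the real blowing-up of the origin, for which \cite{FJS} gives a congruence mod $2$. Equivalences defined through the spherical blowing-up are studied in \cite{S20}.

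We then extend the result to singular loci of any dimension, under an inequality between the multiplicity and the gradient order of the nearby singularities (see Theorem \ref{nonisolated}). For cones the same inequality suffices with no regularity assumption on $h$ (see Theorem \ref{cones}), which gives further cases of Conjecture \ref{conj:metric} (see Corollary \ref{metric}). We do not prove Conjecture \ref{conj:metric} in full, even for isolated singularities. Tameness is a real restriction, and it enters through Proposition \ref{comparison}.

The proof does not reduce to tangent cones. Let $k$ be the difference of the multiplicities. We first show that $|g\circ h|$ is comparable to $\|x\|^k|f|$. Next we split A'Campo's formula for the Euler characteristic of the Milnor fibre according to the order of $|f|$ relative to $\|x\|$. The homeomorphism shifts all these orders by $k$ and preserves their weights. This gives $kS=0$, where $S$ is the alternating sum of the polar multiplicities of $f$. Finally, these multiplicities increase strictly, so $S\ne0$.

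\section{Preliminaries}

We write $a\asymp b$ if $C^{-1}a\le b\le Ca$ near $0$ for some constant $C>0$. Cohomology has rational coefficients. The Milnor fibre of $f$ at $0$ is denoted by $F_f$.

\subsection{Tame bi-Lipschitz homeomorphisms}

\begin{definition}
Let $h$ be a germ of bi-Lipschitz homeomorphism of $(\C^n,0)$.
\begin{itemize}
\item A {\bf lateral limit} of $h$ is a locally uniform limit $H\colon\C^n\to\C^n$ of mappings
$$
h_i(y)=\frac{h(x_i+r_iy)-h(x_i)}{r_i},\qquad x_i\to0,\quad r_i>0,\quad \frac{r_i}{\|x_i\|}\to0 .
$$
\item We call $h$ {\bf tame} if for each lateral limit $H$ there are finitely many $\R$-affine isomorphisms such that, at every point, $H$ agrees with one of them.
\end{itemize}
\end{definition}

By the Arzel\`a-Ascoli theorem, every sequence $h_i$ as above has a convergent subsequence. The limit is a bi-Lipschitz homeomorphism of $\C^n$, and $h_i^{-1}\to H^{-1}$. Lateral limits only see balls much smaller than their distance to the origin, so a tame map need not be differentiable at $0$.

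Recall that the spherical blowing-up is the map $\mathbb S^{2n-1}\times[0,\infty)\to\C^n$, $(u,r)\mapsto ru$.

\begin{lemma}\label{examples}
A germ of homeomorphism $h$ of $(\C^n,0)$ is tame in each of the following cases.
\begin{itemize}
\item[(a)] $h$ is bi-Lipschitz, it is $C^1$ outside $0$, and $Dh(x)-Dh(x')\to0$ whenever $x\to0$ and $\|x-x'\|/\|x\|\to0$.
\item[(b)] $h$ lifts to a $C^2$ diffeomorphism between neighbourhoods of the boundary of the spherical blowing-up.
\item[(c)] $h$ is bi-Lipschitz and agrees at every point with one of finitely many maps as in {\rm(a)}.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $Dh_i-Dh(x_i)\to0$ locally uniformly, so every lateral limit is linear.

In case (b), write the lift as $(a(u,r),b(u,r))$. Then $h(ru)=r\psi(u,r)$, where $\psi=(b/r)a$ is $C^1$ up to $r=0$. The derivative $Dh(ru)$ sends $u$ to $\psi+r\partial_r\psi$ and equals $\partial_u\psi$ on $u^\perp$. So it is bounded and uniformly continuous as a function of $(u,r)$. The same is true for $h^{-1}$. Hence $h$ satisfies (a).

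In case (c), let $h^1,\dots,h^s$ be the given maps. Along a subsequence, each of the maps $y\mapsto(h^j(x_i+r_iy)-h(x_i))/r_i$ either converges to an affine isomorphism or tends to infinity locally uniformly. At every point $H$ agrees with one of the finite limits.
\end{proof}

\begin{lemma}\label{components}
Let $H$ be a bi-Lipschitz homeomorphism of $\C^n$ that carries an algebraic set $A$ onto an algebraic set $A'$. Then $H$ carries each irreducible component of $A$ of maximal dimension onto such a component of $A'$.
\end{lemma}

\begin{proof}
Both sets have the same dimension $m$, and we may assume $m\ge1$. Let $\Sigma$ be the union of $\Sing A'$ and the components of $A'$ of dimension less than $m$. The closed set $H^{-1}(\Sigma)$ has Hausdorff dimension at most $2m-2$. If $X$ is an $m$-dimensional component of $A$, the complement of this set in the regular part of $X$ is therefore dense and connected. Thus $H(X)$ lies in one component of $A'$. The same argument for $H^{-1}$ gives equality.
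\end{proof}

We use three classical facts. Suppose that a homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, with $f$ and $g$ reduced.
\begin{itemize}
\item[(F1)] It carries regular points to regular points \cite{A73,L73b}.
\item[(F2)] If $f$ is irreducible, then $\chi(F_f)=\chi(F_g)$ (\cite{L73a}; see also \cite[\S2]{S26}).
\item[(F3)] If it is $\R$-linear, then the multiplicities are equal \cite{E,GL}.
\end{itemize}

\subsection{Polar multiplicities}

Let $f$ be reduced. Given linear coordinates $z_1,\dots,z_n$, put $L_j=\{z_{j+1}=\dots=z_n=0\}$. For $0\le j\le n-1$, the polar variety $\Gamma^j$ is the germ at $0$ of the closure of
$$
\{\partial_1f=\dots=\partial_jf=0\}\setminus\Sing V(f).
$$
In particular $\Gamma^0=\C^n$. The following facts are due to L\^e and Teissier; see \cite{L73b}, \cite[Chapter IV]{T82} and \cite{M}.

\begin{proposition}\label{polar}
For coordinates in a non-empty Zariski open set and $0\le j\le n-1$, the following hold.
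\begin{itemize}
\item[(i)] $\Gamma^j$ is empty or has pure codimension $j$. Outside $\Sing V(f)$, the equations above define it with its reduced structure.
\item[(ii)] The sets $\Gamma^j\cap L_j$ and $\Gamma^j\cap L_{j+1}\cap V(f)$ are contained in $\{0\}$. The intersection number $\mu_j=(\Gamma^j\cdot L_j)_0$ is the multiplicity of $\Gamma^j$ at $0$.
\item[(iii)] For $0<|t|\ll\varepsilon\ll1$,
$$
\chi\{z\in L_{j+1};\ \|z\|<\varepsilon,\ z_{j+1}=t,\ f(z)\ne0\}=(-1)^j\mu_j .
$$
\end{itemize}
\end{proposition}

Item (iii) expresses that the complex link of $V(f)\cap L_{j+1}$ has the homotopy type of a bouquet of $\mu_j$ spheres of dimension $j-1$. We have $\mu_0=1$. For an isolated singularity, $\mu_j$ is Teissier's sectional Milnor number $\mu^{(j)}$. We set
$$
S(f)=\sum_{j=0}^{n-1}(-1)^j\mu_j .
$$

\begin{definition}
Let $\theta\ge1$. We say that $f$ has {\bf gradient order at most $\theta$ off the origin} if each point of $V(f)\setminus\{0\}$ close to $0$ has a neighbourhood on which $\|\nabla f\|\ge c|f|^{1-1/\theta}$ for some $c>0$.
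\end{definition}

The constant $c$ may depend on the point. One can take $\theta=1$ for an isolated singularity, $\theta=2$ if $f$ is Morse-Bott off the origin, and $\theta=s$ if $V(f)\setminus\{0\}$ has normal crossings of at most $s$ sheets.

\subsection{A splitting of A'Campo's formula}\label{resolution}

Let $B\to\C^n$ be the complex blowing-up of $0$. Choose a projective modification $\pi\colon Y\to(\C^n,0)$ that factors through $B$ and is an isomorphism outside $V(f)$, such that $Y$ is smooth and $\pi^{-1}(V(f))=\bigcup E_i$ has simple normal crossings. Let $\rho\colon Y\to\PP^{n-1}$ be the induced map.

Write $\sum N_iE_i$ for the divisor of $f\circ\pi$ and $\sum m_iE_i$ for the pull-back of the exceptional divisor of $B$. Thus $N_i>0$ for all $i$, and $\pi^{-1}(0)$ is the union of the $E_i$ with $m_i>0$. We call the corresponding quotients $N_i/m_i$ the {\bf levels} of $f$. Put $E_i^\circ=E_i\setminus\bigcup_{j\ne i}E_j$. For $\lambda\in\Q$ and $p\in\PP^{n-1}$, define
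$$
\sigma^f_\lambda(p)=\sum_{N_i=\lambda m_i}m_i\,\chi(E_i^\circ\cap\rho^{-1}(p)),\qquad
\chi_\lambda(f)=\sum_{N_i=\lambda m_i}m_i\,\chi(E_i^\circ).
$$
The function $\sigma_\lambda^f$ is constructible, and its Euler integral over $\PP^{n-1}$ is $\chi_\lambda(f)$.

\begin{lemma}\label{moments}
We have $\sum_\lambda\lambda\,\chi_\lambda(f)=\chi(F_f)$ and $\sum_\lambda\chi_\lambda(f)=S(f)$.
\end{lemma}

\begin{proof}
The first equality is A'Campo's formula $\chi(F_f)=\sum_{m_i>0}N_i\chi(E_i^\circ)$; see \cite{A75}.

For generic coordinates, the sets $Y_j=\rho^{-1}(\PP L_j)$ are smooth and transversal to all intersections of the $E_i$, by Bertini's theorem. The function $z_{j+1}\circ\pi$ on $Y_{j+1}$ has the normal crossings divisor $Y_j+\sum m_i(E_i\cap Y_{j+1})$. Apply A'Campo's formula to this function on the complement of $\bigcup E_i$. As usual, points lying on two components contribute zero. With Proposition \ref{polar}(iii) we get
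$$
(-1)^j\mu_j=\sum_i m_i\,\chi\big(E_i^\circ\cap(Y_{j+1}\setminus Y_j)\big).
$$
Summing over $0\le j\le n-1$ gives the second equality.
\end{proof}

\section{Euler integrals on cones}

A homeomorphism of $\C^n$ need not map complex lines to complex lines, so in general it induces no map on $\PP^{n-1}$. Euler integrals over $\PP^{n-1}$ are nevertheless preserved. The invariance of the Euler characteristic of the base of a hypersurface cone is due to Fernandes, Jelonek and Sampaio; see \cite[\S2]{S26}. We need a version for constructible functions. It follows from the classical computation of the intersection cohomology of a cone.

\begin{lemma}\label{integral}
Let $H$ be a bi-Lipschitz homeomorphism of $\C^n$ with $H(0)=0$. Let $u,u'$ be constructible functions on $\PP^{n-1}$ such that $u([x])=u'([H(x)])$ for all $x\ne0$. Then $\int u\,d\chi=\int u'\,d\chi$.
\end{lemma}

\begin{proof}
Let $Z\subset\PP^{n-1}$ be irreducible of dimension $m$, with affine cone $\widehat Z$. Place intersection complexes in non-negative degrees. Let $I_Z(p)$ be the Euler characteristic of the stalk at $p$ of the intersection complex of $Z$. The function $I_Z$ is constructible, equals $1$ on the regular part of $Z$ and vanishes outside $Z$. Its integral is $\sum(-1)^j\dim IH^j(Z)$.

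The intersection complex of $\widehat Z\setminus\{0\}$ is the pull-back of that of $Z$. For $j\le m$, the stalk of the intersection complex of $\widehat Z$ at the vertex is $IH^j(\widehat Z\setminus\{0\})$ in degree $j$. By the Gysin sequence and the hard Lefschetz theorem \cite{BBD}, this space has dimension
$$
\dim IH^j(Z)-\dim IH^{j-2}(Z).
$$
By Poincar\'e duality, these numbers determine all the $\dim IH^j(Z)$. Intersection complexes are topological invariants \cite{GM}. Therefore, if $H(\widehat Z)=\widehat{Z'}$, then
\begin{equation}\label{eq:IC}
I_Z([x])=I_{Z'}([H(x)])\quad\text{and}\quad\int I_Z\,d\chi=\int I_{Z'}\,d\chi .
\end{equation}

We now use noetherian induction on the closure $A$ of $\{u\ne0\}$. If $A$ is empty, then $u=u'=0$. Otherwise let $Z$ be a component of $A$ of maximal dimension. The map $H$ carries the cone over $A$ onto the cone over the closure of $\{u'\ne0\}$. By Lemma \ref{components}, $H(\widehat Z)=\widehat{Z'}$ for some irreducible $Z'$. The generic value $c$ of $u$ on $Z$ equals that of $u'$ on $Z'$, since each is taken on a dense open set. By \eqref{eq:IC}, the functions $u-cI_Z$ and $u'-cI_{Z'}$ satisfy the hypothesis of the lemma. The first is supported on a proper algebraic subset of $A$, so their integrals agree. A second use of \eqref{eq:IC} finishes the proof.
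\end{proof}

Next we describe $\sigma_\lambda^f$ in metric terms. For $p\in\C^n\setminus\{0\}$ and real $\delta,t>0$, put
$$
A^f_t(p,\delta,\lambda)=\{y\in\C^n;\ \|y-p\|<\delta,\ |f(ty)|>t^\lambda\}.
$$

\begin{lemma}\label{local}
Let $\lambda\le\lambda'$ be rational numbers such that $[\lambda,\lambda']$ contains no level of $f$. For each $p\ne0$ there is $\delta_0>0$ with the following property. If $0<\delta\le\delta'<\delta_0$, then for all sufficiently small $t$:
\begin{itemize}
\item[(a)] the inclusion $A^f_t(p,\delta,\lambda)\subset A^f_t(p,\delta',\lambda')$ induces an isomorphism in cohomology;
\item[(b)] $\chi(A^f_t(p,\delta,\lambda))=\sum_{\nu<\lambda}\sigma^f_\nu([p])$.
\end{itemize}
\end{lemma}

\begin{proof}
We work near $(p,0)$ in $M=(\C^n\setminus\{0\})\times\C$, with coordinates $(y,t)$. Put $F(y,t)=f(ty)$ and consider the semianalytic set
$$
A^\lambda=\{(y,t);\ t\in\R_{>0},\ |F|>t^\lambda\}.
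$$
Let $K^\lambda$ be the derived direct image in $M$ of the constant sheaf on $A^\lambda$. It is an $\R$-constructible complex \cite[Chapter VIII]{KS}.

By Hardt's theorem \cite[Chapter 9]{D}, the map $(\|y-p\|,t)$ on $A^\lambda$ is a trivial fibration over a set of the form $\{0<\delta<\delta_0,\ 0<t<\tau(\delta)\}$, with $\tau$ continuous and positive. For fixed $\delta$, the family $A^f_t(p,\delta,\lambda)$ is also trivial for small $t$. Hence, for $\delta<\delta_0$ and small $t$, the cohomology of $A^f_t(p,\delta,\lambda)$ is that of the stalk $K^\lambda_{(p,0)}$. The same holds for $\lambda'$, and these identifications are compatible with inclusions. So it is enough to prove the statements for stalks.

The map $M\to B$, $(y,t)\mapsto([y],ty)$, is a submersion. Thus $W=M\times_BY$ is a manifold. The projection $q\colon W\to M$ is proper and is an isomorphism over $\{F\ne0\}$. Its fibre over $(p,0)$ is $\pi^{-1}(0)\cap\rho^{-1}([p])$. View $A^\lambda$ as a subset of $W$, and let $\widetilde K^\lambda$ be the derived direct image in $W$ of its constant sheaf. By proper base change,
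\begin{equation}\label{eq:base}
K^\lambda_{(p,0)}=R\Gamma\big(q^{-1}(p,0),\widetilde K^\lambda\big).
\end{equation}

Let $w$ be a point of this fibre, lying over exactly $s$ components, say $E_1,\dots,E_s$. In suitable local coordinates at $w$,
$$
t=u\,z_1^{m_1}\cdots z_s^{m_s},\qquad F=v\,z_1^{N_1}\cdots z_s^{N_s},
$$
where $u$ and $v$ are units. If the vectors $(m_i)$ and $(N_i)$ are linearly independent, we can multiply the $z_i$ by units to get $u=v=1$. Otherwise $(N_i)=\nu(m_i)$ for a level $\nu$. In this case we arrange $u=1$. Near $w$, the inequality $|F|>t^\lambda$ then always holds if $\nu<\lambda$ and never holds if $\nu>\lambda$. In both cases, inside a small polydisc, $A^\lambda$ is defined by
$$
z_1\cdots z_s\ne0,\qquad\sum m_i\arg z_i\in2\pi\mathbb Z,\qquad\sum(N_i-\lambda m_i)\log|z_i|>0 .
$$
This set is the product of a polydisc, the group
$$
T=\{\zeta\in(\mathbb S^1)^s;\ \zeta_1^{m_1}\cdots\zeta_s^{m_s}=1\},
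$$
and a convex set in the variables $\log|z_i|$. The convex set is non-empty exactly when $N_i<\lambda m_i$ for some $i$.

This last condition is the same for $\lambda$ and $\lambda'$. So $\widetilde K^{\lambda'}\to\widetilde K^\lambda$ is an isomorphism along the fibre, and (a) follows from \eqref{eq:base}. Moreover, $\chi(T)=m_1$ if $s=1$ and $\chi(T)=0$ if $s\ge2$. Thus $\chi(\widetilde K^\lambda_w)$ equals $m_i$ if $w$ lies over $E_i^\circ$ with $N_i<\lambda m_i$, and is $0$ otherwise. Integrating over the fibre gives (b).
\end{proof}

The next theorem does not require tameness.

\begin{theorem}\label{radial}
Let $f$ and $g$ be reduced germs, with $f$ irreducible. Let $h$ be a bi-Lipschitz homeomorphism of $(\C^n,0)$ such that
$$
|g(h(x))|\asymp\|x\|^k|f(x)|\qquad(x\ne0)
$$
for some integer $k$. Then $\chi_\lambda(f)=\chi_{\lambda+k}(g)$ for all $\lambda$, and $k\,S(f)=0$.
\end{theorem}

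\begin{proof}
Put $h_t(y)=h(ty)/t$. As in \cite{S16}, choose $t_i\to0^+$ such that $h_{t_i}$ converges locally uniformly to a bi-Lipschitz homeomorphism $H$ of $\C^n$. Fix $p\ne0$ and put $p'=H(p)$.

Let $\lambda_1<\lambda_2<\lambda_3<\lambda_4$ be rational numbers such that $[\lambda_1,\lambda_4]$ contains no level of $f$ and $[\lambda_1+k,\lambda_4+k]$ contains no level of $g$. Let $\kappa$ be a Lipschitz constant of $h$ and $h^{-1}$, and put $\delta_j=(2\kappa)^j\delta$ with $\delta$ small. Near $p$ we have $|g(t\,h_t(y))|\asymp t^k|f(ty)|$. So, for $t=t_i$ with $i$ large, we obtain maps
\begin{align*}
A^f_t(p,\delta_1,\lambda_1)&\xrightarrow{\ h_t\ }A^g_t(p',\delta_2,\lambda_2+k)\\
&\xrightarrow{\,h_t^{-1}}A^f_t(p,\delta_3,\lambda_3)\xrightarrow{\ h_t\ }A^g_t(p',\delta_4,\lambda_4+k).
\end{align*}
The composition of any two consecutive maps is an inclusion, and induces an isomorphism in cohomology by Lemma \ref{local}(a). Hence the middle map induces an isomorphism. By Lemma \ref{local}(b),
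$$
\sum_{\nu<\lambda_1}\sigma^f_\nu([p])=\sum_{\nu<\lambda_1}\sigma^g_{\nu+k}([p']).
$$
This holds for all but finitely many $\lambda_1\in\Q$. Therefore $\sigma^f_\lambda([p])=\sigma^g_{\lambda+k}([H(p)])$ for all $\lambda$ and all $p\ne0$. Lemma \ref{integral} gives $\chi_\lambda(f)=\chi_{\lambda+k}(g)$. By Lemma \ref{moments},
$$
\chi(F_g)=\sum_\lambda(\lambda+k)\,\chi_\lambda(f)=\chi(F_f)+k\,S(f).
$$
Since $h$ carries $V(f)$ onto $V(g)$, (F2) gives $kS(f)=0$.
\end{proof}

\section{Proof of Zariski's Conjecture for tame homeomorphisms of isolated singularities}

We begin with two examples that place the theorem outside the range of the results recalled in the introduction.

\begin{example}
{\rm (1) Let $f_t=xy(x-y)(tx-y)$, with $t\ne0,1$. The links of these curves are smoothly isotopic. So $V(f_t)$ is carried onto $V(f_s)$ by the cone over a diffeomorphism of $\mathbb S^3$, which is tame. An $\R$-linear isomorphism preserving each of the first three lines has the form $(x,y)\mapsto(Ax,Ay)$. It can send $\{y=tx\}$ to $\{y=sx\}$ only if $s\in\{t,\bar t\}$. Hence, for general $s$ and $t$, no equivalence has an invertible derivative at $0$.

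(2) Let $f=\det+G$ on the space of $q\times q$ matrices, where $q\ge3$ and $G$ is a general form of degree $q+1$. By Bertini's theorem $f$ has an isolated singularity. Its tangent cone is irreducible and has singular locus of dimension $q^2-4$. The Milnor fibre ${\rm SL}_q(\C)$ of the initial form has Euler characteristic zero. So the criteria of \cite{FS,S26} do not apply.}
\end{example}

\begin{proposition}\label{comparison}
Let $f$ and $g$ be reduced germs of orders $d$ and $e$. If a tame bi-Lipschitz homeomorphism $h$ of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, then
$$
|g(h(x))|\asymp\|x\|^{e-d}|f(x)|\qquad(x\ne0).
$$
\end{proposition}

\begin{proof}
Write $f(x+y)=\sum_jf_{x,j}(y)$, with $f_{x,j}$ homogeneous of degree $j$. Let $a_j(x)$ be the maximum of $|f_{x,j}|$ on the unit ball. There are $c,C>0$ such that, for $x$ near $0$,
$$
a_d(x)\ge c,\qquad a_j(x)\le C\|x\|^{d-j}\ \ (j\le d),\qquad a_j(x)\le C^{j+1}\ \ (\text{all } j).
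$$
Put $M_f(x,r)=\max_{0\le j\le d}a_j(x)r^j$, and define $M_g$ in the same way with $e$ in place of $d$. Then
\begin{equation}\label{eq:ends}
M_f(x,\|x\|)\asymp\|x\|^d,\qquad M_g(h(x),\|x\|)\asymp\|x\|^e .
\end{equation}
The functions
$$
\varphi_x(s)=\log M_f(x,\exp s),\qquad\psi_x(s)=\log M_g(h(x),\exp s)
$$
are convex and piecewise linear. Their slopes are integers in $[0,d]$ and $[0,e]$, respectively, so together they have at most $d+e$ corners.

\begin{claim}\label{slopes}
There is $T>0$ with the following property. If $0<\|x\|<1/T$, $s\le\log\|x\|-T$, and neither $\varphi_x$ nor $\psi_x$ has a corner in $[s-T,s+T]$, then $\varphi_x'(s)=\psi_x'(s)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{slopes}]
Otherwise there are counterexamples $(x_i,s_i)$ with $T_i\to\infty$. We may assume that the two slopes are fixed integers $a\ne b$. Put $r_i=\exp s_i$ and
$$
f_i(y)=\frac{f(x_i+r_iy)}{M_f(x_i,r_i)},\qquad g_i(y)=\frac{g(h(x_i)+r_iy)}{M_g(h(x_i),r_i)}.
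$$
The homogeneous part of degree $a$ of $f_i$ has norm $1$. The other parts of degree at most $d$ have norm at most $\exp(-T_i)$, because there is no corner in $[s_i-T_i,s_i+T_i]$. Since $M_f(x_i,r_i)\ge cr_i^d$, the sum of the parts of higher degree tends to $0$ locally uniformly. Passing to a subsequence, $f_i$ converges to a non-zero homogeneous polynomial $P$ of degree $a$. Likewise, $g_i$ converges to a non-zero homogeneous polynomial $Q$ of degree $b$, and $h_i$ converges to a lateral limit $H$.

The map $h_i$ carries $V(f_i)$ onto $V(g_i)$. By Hurwitz's theorem, $H(V(P))=V(Q)$. In particular $a,b>0$. By Lemma \ref{components}, $X\mapsto X'=H(X)$ is a bijection between the irreducible components of $V(P)$ and those of $V(Q)$. Write the divisors of $P$ and $Q$ as $\sum\alpha_XX$ and $\sum\beta_XX'$.

We first show that $\deg X=\deg X'$. By tameness and Baire's theorem, $H$ agrees with an $\R$-affine isomorphism $L$ on a non-empty open subset $U$ of $X$. An equation of $X'$, composed with $L$, is real analytic and vanishes on $U$. The regular part of $X$ is connected and dense, so $L(X)\subset X'$. As $L(U)=H(U)$ is open in $X'$, we get $L^{-1}(X')\subset X$ in the same way. Both sets are closed cones, so the linear part of $L$ also carries $X$ onto $X'$. By (F3), $\deg X=\deg X'$.

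We now show that $\alpha_X=\beta_X$. A homeomorphism that carries a smooth hypersurface germ onto another induces an isomorphism between the first homology groups of the local complements. So it sends a small meridian to a meridian, up to sign. Choose $y_0\in X$ such that $V(P)$ is smooth at $y_0$ and $V(Q)$ is smooth at $H(y_0)$. Let $\Delta$ be a small complex disc through $y_0$, transversal to $X$. Along $\partial\Delta$, the functions $P$ and $Q\circ H$ have winding numbers $\alpha_X$ and $\pm\beta_X$. For large $i$, the same holds for $f_i$ and $g_i\circ h_i$ along the boundary of every small translate of $\Delta$.

A general translate meets $V(f_i)$ transversally at regular points. Since $f_i$ is reduced, there are exactly $\alpha_X$ such points. Their images are regular points of $V(g_i)$, by (F1). Since $g_i$ is reduced, $g_i\circ h_i$ has winding number $\pm1$ around each of them. Therefore $\beta_X\le\alpha_X$. The same argument for $h_i^{-1}$ gives the reverse inequality.

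It follows that $a=\sum\alpha_X\deg X=\sum\beta_X\deg X'=b$, a contradiction.
\end{proof}

Let $x\notin V(f)$ be close to $0$. By the claim, the derivative of $\psi_x-\varphi_x$ vanishes on $(-\infty,\log\|x\|]$ outside a set of measure at most $T(1+2d+2e)$. On that set it is bounded by $\max(d,e)$. So the oscillation of $\psi_x-\varphi_x$ on this half-line is bounded independently of $x$. Its limit at $-\infty$ is $\log|g(h(x))/f(x)|$. By \eqref{eq:ends}, its value at $\log\|x\|$ is $(e-d)\log\|x\|+O(1)$. This proves the estimate outside $V(f)$. On $V(f)$ both sides vanish.
\end{proof}

For isolated singularities, the inequality in the next proposition is due to Teissier \cite{T73}. We adapt his computation on the polar curve.

\begin{proposition}\label{positive}
Let $f$ be a reduced germ of order $d$, with gradient order at most $\theta$ off the origin. Then
$$
\mu_{j+1}\ge\Big(\frac d\theta-1\Big)\mu_j\qquad(0\le j\le n-2).
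$$
In particular, if $d>2\theta$, then $(-1)^{n-1}S(f)>0$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma^j$ is non-empty. Consider the one-dimensional cycle $C=\Gamma^j\cdot L_{j+1}$. By Proposition \ref{polar}(ii), neither $f$ nor $z_{j+1}$ vanishes identically on a branch of $C$. Put $\tau=(C\cdot V(f))_0$. The multiplicity of $C$ is at least that of $\Gamma^j$, so $\tau\ge d\mu_j$.

Along each branch of $C$ we have $df=\partial_{j+1}f\,dz_{j+1}$. Hence $\ord f=\ord\partial_{j+1}f+\ord z_{j+1}$ on the branch, and
\begin{equation}\label{eq:teissier}
(C\cdot V(\partial_{j+1}f))_0=\tau-\mu_j .
\end{equation}
On the other hand, by Proposition \ref{polar}(i),
$$
\Gamma^j\cdot V(\partial_{j+1}f)=\Gamma^{j+1}+\Lambda,
$$
where $\Lambda$ is an effective cycle supported in $\Sing V(f)$.

The normalization of $\Gamma^j$ has finitely many prime divisors $D$ lying over $\Sing V(f)$. The variety $\Gamma^j$ depends only on the first $j$ coordinate vectors. Choosing the coordinate vectors generically one after another, we may therefore assume that
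$$
\ord_D\partial_{j+1}f=\min_l\ord_D\partial_lf
$$
for each such $D$. Since $\dim D=n-j-1\ge1$, a general point of $D$ does not lie over the origin. The gradient inequality there gives $\ord_D\partial_{j+1}f\le(1-1/\theta)\ord_Df$. Pushing forward, we obtain the inequality of cycles
$$
\Lambda\le(1-1/\theta)\,\Gamma^j\cdot V(f).
$$
Intersecting with $L_{j+1}$ and using \eqref{eq:teissier}, we get
$$
\tau-\mu_j=\mu_{j+1}+(\Lambda\cdot L_{j+1})_0\le\mu_{j+1}+(1-1/\theta)\tau .
$$
Thus $\mu_{j+1}\ge\tau/\theta-\mu_j\ge(d/\theta-1)\mu_j$.

If $d>2\theta$, then $1=\mu_0<\mu_1<\dots<\mu_{n-1}$. So the alternating sum is non-zero and has the sign of its last term.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs, and assume that $f$ has an isolated singularity. Let $h$ be a homeomorphism of $(\C^n,0)$ that carries $V(f)$ onto $V(g)$. Assume that $h$ lifts to a $C^2$ diffeomorphism of the spherical blowing-up or, more generally, that $h$ is bi-Lipschitz and tame. Then
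$$
m(V(f),0)=m(V(g),0)\qquad\text{and}\qquad|g\circ h|\asymp|f| .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{examples}, $h$ is tame in both cases. Let $d$ and $e$ be the two multiplicities. By Proposition \ref{comparison},
$$
|g\circ h|\asymp\|x\|^{e-d}|f|,\qquad\text{equivalently}\qquad|f\circ h^{-1}|\asymp\|x\|^{d-e}|g| .
$$
So it is enough to prove $d=e$. For $n\le2$ this is classical \cite{Z32}, so let $n\ge3$.

By (F1), $g$ also has an isolated singularity, and $d=1$ if and only if $e=1$. Both germs are irreducible, because $n\ge3$. Suppose that $d\ne e$. Then one of the two is at least $3$, and by the symmetry of the estimates above we may assume $d\ge3$. Proposition \ref{positive} with $\theta=1$ gives $S(f)\ne0$. Theorem \ref{radial} gives $(e-d)S(f)=0$, a contradiction.
\end{proof}

\begin{remark}
{\rm By the second conclusion, $|f|^{-2s}$ and $|g|^{-2s}$ are locally integrable for the same values of $s$. So $f$ and $g$ also have the same log canonical threshold.}
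\end{remark}

\subsection{On non-isolated singularities}

\begin{theorem}\label{nonisolated}
Let $f$ and $g$ be reduced germs. Assume that $f$ is irreducible, has gradient order at most $\theta$ off the origin, and satisfies $m(V(f),0)>2\theta$. If a tame bi-Lipschitz homeomorphism $h$ of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, then $m(V(f),0)=m(V(g),0)$ and $|g\circ h|\asymp|f|$.
\end{theorem}

\begin{proof}
By Proposition \ref{comparison}, Theorem \ref{radial} applies with $k=m(V(g),0)-m(V(f),0)$. By Proposition \ref{positive}, $S(f)\ne0$. Hence $k=0$.
\end{proof}

The proof shows that the conclusion holds for every irreducible $f$ with $S(f)\neq0$.

\section{Invariance of the degree of homogeneous hypersurfaces}

In this section the homeomorphisms are not assumed to be tame.

\begin{theorem}\label{cones}
Let $P$ be an irreducible homogeneous polynomial on $\C^n$ of degree $d$. Assume that $P$ has gradient order at most $\theta$ off the origin and that $d>2\theta$. Then $(-1)^{n-1}\chi(F_P)>0$. If $Q$ is an irreducible homogeneous polynomial and a homeomorphism of $\C^n$ fixing $0$ carries $V(P)$ onto $V(Q)$, then $\deg Q=d$.
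\end{theorem}

\begin{proof}
Let $U$ be the complement of $\{P=0\}$ in $\PP^{n-1}$. By homogeneity, the set in Proposition \ref{polar}(iii) is a rescaling of the part of the affine variety $U\cap(\PP L_{j+1}\setminus\PP L_j)$ inside a large ball. So it has the homotopy type of this variety. Adding over $j$, we get $\chi(U)=S(P)$. The Milnor fibre $P^{-1}(1)$ is a $d$-sheeted covering of $U$. Hence $\chi(F_P)=d\,S(P)$, and the first assertion follows from Proposition \ref{positive}.

The second assertion holds whenever $\chi(F_P)\ne0$, by the argument of Fernandes and Sampaio (\cite{FS}; see \cite[\S2]{S26}). The Lefschetz number of the $l$-th iterate of the monodromy of $P$ is $\chi(F_P)$ if $d$ divides $l$, and is $0$ otherwise. The analogous statement holds for $Q$, and these numbers agree for $P$ and $Q$ by \cite{L73a}. Therefore $\deg Q=d$.
\end{proof}

The strict inequality is needed for the first assertion. A non-degenerate quadratic form in an even number $n\ge4$ of variables has $d=2$, $\theta=1$ and $\chi(F_P)=0$.

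\begin{corollary}\label{metric}
Conjecture \ref{conj:metric} holds, in every dimension, if each irreducible factor $P$ of the initial form of $f$ has gradient order at most $\theta_P$ off the origin, with $\deg P>2\theta_P$.
\end{corollary}

\begin{proof}
By \cite{S16,FS}, $h$ induces a homeomorphism of $\C^n$ fixing $0$ that matches the zero sets of the irreducible factors of the initial forms of $f$ and $g$. Corresponding factors occur with the same exponent. By Theorem \ref{cones} they have the same degree.
\end{proof}

\end{document}
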